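\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{problem}[lemma]{Problem}
\newtheorem{const}[lemma]{Construction}

\newcommand{\R}{\mathbb R}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\sn}{S^{n-1}}
\newcommand{\kno}{\mathcal K^n_o}
\newcommand{\KG}{\mathcal K_G}
\newcommand{\PP}{\mathcal P}
\newcommand{\XX}{\mathcal X}
\newcommand{\E}{\mathbb E}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\conv}{\operatorname{conv}}

\title[Solvability of the Dual Curvature Density Equation]
{The Range of Solvability of the Dual Curvature Density Equation
under a Group Action}
\author{Claude}
\date{Autonomous unpublished manuscript}

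\begin{document}

\begin{abstract}
Given $p<0<q$ and a closed subgroup $G$ of $O(n)$, we ask whether the $L_p$ dual
Minkowski problem has a $G$-invariant solution for all positive continuous
$G$-invariant data. If $G$ has no non-zero fixed point, or if $q,|p|>n-1$, the
answer is decided by the position of $q(n+p)/(q+p)$ among the partial sums of the
dimensions of the irreducible summands of $\rn$. The criterion is necessary and
sufficient off finitely many curves, and on these curves as well if $G$ has an
invariant line. For $q>n-1$ and $C^1$ data without any symmetry, we obtain a weak
solution for all but at most $n-1$ negative values of $p$. We also solve the
Euclidean problem for all smooth positive data on explicit arcs of the critical
curves.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$ and $p<0<q$. Our subject is the dual curvature density equation
\begin{equation}\label{pde}
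\det\big(\nabla^2h(v)|_{v^\perp}\big)=h(v)^{p-1}F(\nabla h(v))^{n-q}f(v),
\qquad v\in\sn .
\end{equation}
The \emph{data} are a positive continuous function $f$ on $\sn$ and a star body $Q$
with positive continuous radial function $\rho_Q=1/F$. The unknown $h$ is the
support function of a convex body $K$. In terms of the $L_p$ dual curvature measure
of Lutwak--Yang--Zhang \cite{LYZ}, recalled in Section~\ref{sec-pre}, the weak form
of \eqref{pde} is the $L_p$ dual Minkowski problem
\begin{equation}\label{meq}
d\wt C_{p,q}(K,Q;v)=\tfrac1n f(v)\,dv .
\end{equation}
A \emph{solution} is a convex body that satisfies \eqref{meq} and has the origin in
its interior. For a \emph{weak solution}, the origin may lie on the boundary.

\begin{problem}[Range of solvability]\label{prob}
Given a closed subgroup $G$ of $O(n)$, find all $(p,q)$ for which \eqref{meq} has a
$G$-invariant solution for all $G$-invariant data.
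\end{problem}

Put $q^*=q/(q-n+1)$ if $q\ge n$, $q^*=(n-1)q/(q-1)$ if $1<q<n$, and $q^*=\infty$
if $q\le1$. The closest earlier results are the following.
\begin{itemize}
\item $-q^*<p<0$. Chou--Wang \cite{CW} found weak solutions for $q=n$ without
symmetry. Chen--Chen--Li \cite{CCL} treated even data.
B\"or\"oczky--Kov\'acs--Mui--Zhang \cite{BKMZ} treated every group without a
non-zero fixed point, with $f$ in a suitable $L^s$ space.
\item $q>n-1$ and $|p|>\max\{\frac{(n-1)q}{q-1},\frac q{q-n+1}\}$. Guang--Li--Wang
\cite{GLW1,GLW2} proved existence for smooth data without symmetry.
\item $G$ irreducible. Shan \cite{Sh1} proved existence with no restriction on the
exponents.
\item $(p,q)=(-n,n)$. This is the centro-affine Minkowski problem, for which
Chou--Wang \cite{CW} found an obstruction. We exclude this point from now on.
\end{itemize}

Our aim is to answer Problem~\ref{prob}. The exponents enter only through
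\begin{equation}\label{tau}
\tau=\frac{q(n+p)}{q+p},\qquad\text{the root of }\quad
\frac\tau q+\frac{n-\tau}{|p|}=1,
\end{equation}
where $\tau=\infty$ if $p=-q$. The first two ranges in the list together form the
region $\tau\notin[1,n-1]$.

The group enters through an orthogonal decomposition
$\rn=V_1\oplus\dots\oplus V_m$ into irreducible invariant subspaces of dimensions
$d_1\le\dots\le d_m$. Write $d_\sigma=\sum_{i\in\sigma}d_i$, and define
\begin{align*}
D_G&=\{d_\sigma:\emptyset\ne\sigma\subsetneq\{1,\dots,m\}\},\\
Z_G&=(0,n)\setminus\bigcup_{\sigma\subset\{2,\dots,m\}}(d_\sigma,\,d_\sigma+d_1).
\end{align*}
Thus $D_G$ is the set of dimensions of the non-zero proper invariant subspaces. The
set $Z_G$ is a union of integers and closed intervals with integer endpoints.
Passing to the complement of $\sigma$ shows that it is symmetric under
$\tau\mapsto n-\tau$. We consider the hypothesis
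\begin{equation}\label{hyp}
G\text{ has no non-zero fixed point,}\quad\text{or}\quad\min\{q,|p|\}>n-1 .
\end{equation}

\begin{theo}\label{main}
Let $p<0<q$, and let $G$ be a closed subgroup of $O(n)$ such that \eqref{hyp} holds.
\begin{itemize}
\item[(1)] If $\tau\notin Z_G\cup D_G$, then \eqref{meq} has a $G$-invariant
solution for all $G$-invariant data.
\item[(2)] If $\tau\in Z_G$, then there are $G$-invariant data for which
\eqref{meq} has no $G$-invariant solution. If $\tau$ is an interior point of $Z_G$,
then $Q$ can be taken to be the unit ball and $f$ to be real analytic.
\end{itemize}
\end{theo}

The only values left undecided are the integers in $D_G\setminus Z_G$. There are
none if $m\le2$, or if $d_1$ divides every $d_i$, in particular if $G$ has an
invariant line. For these groups, under \eqref{hyp}, \emph{the problem is solvable
for all data if and only if $\tau\notin Z_G$.}

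For the trivial group and for $\{\pm I\}$ we have $Z_G=\{1,\dots,n-1\}$. For
$O(1)\times O(n-1)$ we have $Z_G=[1,n-1]$, so the bound $-q^*$ in \cite{BKMZ} cannot
be improved for all groups at once. Solvability can also be lost and regained several
times. For example, $O(1)\times O(2)\times O(5)$ has $Z_G=[1,2]\cup[3,5]\cup[6,7]$.

If weak solutions are admitted, the restriction on $p$ in \eqref{hyp} can be removed
from the existence statement.

\begin{theo}\label{weak}
Let $q>n-1$ and $p<0$, and let $f$ and $\rho_Q$ be positive $C^1$ functions on
$\sn$. If
\[
p\ne-\frac{(n-k)q}{q-k},\qquad k=1,\dots,n-1,
\]
then \eqref{meq} has a weak solution.
\end{theo}

On the critical curves $\tau=k$, which include the endpoint $p=-q^*$, our
counterexamples are in general only H\"older continuous. This is not merely a defect
of the construction. When $Q$ is the unit ball $B^n$ and $f$ is smooth, the
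obstruction disappears on some arcs and persists on others.

\begin{theo}\label{crit}
Assume \eqref{hyp}, and let $Q=B^n$ and $\tau=k\in\{1,\dots,n-1\}$.
\begin{itemize}
\item[(1)] If $q<k+1$ and $k+\frac12\notin Z_G$, then \eqref{meq} has a
$G$-invariant solution for every positive $G$-invariant $f\in C^2(\sn)$.
\item[(2)] The same conclusion holds if $p=-q^*$, $q-k\le2$, $(q-k)^2<n-1$, the
group $G$ has no non-zero fixed point, and either $q>n$ or $\frac32\notin Z_G$.
\item[(3)] If $k\in Z_G$ and $2<q-k<k(n-k)/2$, then the conclusion fails for some
positive real analytic $G$-invariant $f$.
\end{itemize}
\end{theo}

For instance, let $n\ge6$ and $p=-q^*$. The even problem is solvable for all smooth
positive $f$ if $1<q\le3$ or $n<q\le n+1$. This fails if $3<q<\frac{n+1}2$ or
$n+1<q<\frac{3(n-1)}2$, so the thresholds $3$ and $n+1$ are sharp. We do not decide
the smooth Euclidean problem on the remaining arcs.

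The existence proof is topological. The idea of finding critical points from the
topology of degenerate ellipsoids is due to Guang--Li--Wang \cite{GLW1,GLW2}. In
their range, every degeneration sends the functional to infinity in the same
direction. Here only some degenerations do, and $Z_G$ arises from the topology of the
set that they form. Shan \cite{Sh3} and Monahan \cite{Mo} use topological arguments
for discrete Minkowski problems. The non-existence proof starts from an identity of
Pohozaev type, which goes back to \cite{CW} and was extended to the $L_p$ dual
problem by Du--Liu--Lu \cite{DLL}. We choose data that force a matrix in this
identity to be close to a projection, whose rank then restricts $\tau$. For the case
$p=0$ under group symmetry, see Shan \cite{Sh2} and B\"or\"oczky--Mui--Zhang
\cite{BMZ}.

\section{Preliminaries on Dual Curvature Measures}\label{sec-pre}

Our reference for convex bodies is Schneider \cite{Sch}. Let $\kno$ be the space of
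convex bodies with the origin in the interior, with the Hausdorff metric. We write
$h_K$, $\rho_K$, $K^*$ and $V(K)$ for the support function, radial function, polar
body and volume of $K$, so that $\rho_{K^*}=1/h_K$. The orthogonal projection onto a
subspace $L$ is $P_L$. A matrix is \emph{equivariant} if it commutes with every
element of $G$. The letters $c,C$ denote positive constants independent of the body
under consideration, and $a\asymp b$ means $cb\le a\le Cb$.

Let $z_K$ be the centroid of $K$, and let $T_K$ be the positive square root of the
covariance matrix of the uniform distribution on $K$. By \cite[Theorem 4.1]{KLS},
\begin{equation}\label{kls}
T_KB^n\subset K-z_K\subset(n+1)T_KB^n .
\end{equation}
We call the eigenvalues $a_1\le\dots\le a_n$ of $T_K$ the \emph{axes} of $K$. A
family of bodies in $\kno$ is \emph{balanced} if $K-K\subset CK$ for all its members.
In this case $\rho_K\asymp\rho_{T_KB^n}$ and
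$\rho_{K^*}\asymp\rho_{T_K^{-1}B^n}$. Bodies with $z_K=0$ form a balanced family.

For almost every $u\in\sn$ with $\rho_K(u)>0$, there is a unique outer unit normal
$\alpha_K(u)$ at $\rho_K(u)u$. Following \cite{HLYZ,LYZ}, let $\wt C_q(K,Q;\cdot)$ be
the image of $\frac1n\rho_K^q\rho_Q^{n-q}du$ under $\alpha_K$, let $\wt V_q(K,Q)$ be
its total mass, and put $d\wt C_{p,q}=h_K^{-p}d\wt C_q$. We use two known facts.
First, for $q>0$ these definitions apply to all convex bodies containing the origin,
the measure $\wt C_q(K,Q;\cdot)$ is weakly continuous in $K$, and it vanishes on
$\{h_K=0\}$; see \cite{BF}. Second, let $K\in\kno$, let $\varphi$ be continuous, and
let $[h_K+t\varphi]$ be the Wulff shape
$\{x:\langle x,v\rangle\le h_K(v)+t\varphi(v)\text{ for all }v\in\sn\}$. Then, by
\cite{LYZ},
\begin{equation}\label{var}
\frac d{dt}\Big|_{t=0}\wt V_q([h_K+t\varphi],Q)
=q\int_{\sn}\frac\varphi{h_K}\,d\wt C_q(K,Q;\cdot).
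\end{equation}

Throughout the paper we put
\[
r=-p,\qquad w(x)=F(x)^{q-n},\qquad g(y)=f(y/|y|)\,|y|^{r-n},
\]
and we work with the dilation invariant functional
\[
J(K)=\frac1q\log\int_Kw+\frac1r\log\int_{K^*}g,\qquad K\in\kno .
\]
Let $\lambda_K$ and $\mu_K$ be the probability measures on $\sn$ proportional to
$\rho_K^qw\,du$ and $h_K^{-r}f\,dv$. They are the laws of the directions of random
points of $K$ and $K^*$ with densities proportional to $w$ and $g$. Let $\nu_K$ be
the image of $\lambda_K$ under $\alpha_K$. Since $\wt C_{p,q}$ is homogeneous of
degree $q+r\ne0$, some dilate of $K$ is a solution if and only if $\nu_K=\mu_K$.

For an $n\times n$ matrix $A$, differentiation of
$\rho_{e^{tA}K}(u)=1/h_{K^*}(e^{-tA}u)$ gives
\begin{equation}\label{P1}
\begin{aligned}
\PP_w(K,A)&:=\frac1q\,\frac d{dt}\Big|_{t=0}\log\int_{e^{tA}K}w\\
&=\int_{\sn}\big\langle A\rho_K(u)u,\nabla h_{K^*}(u)\big\rangle\,d\lambda_K(u).
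\end{aligned}
\end{equation}
This is continuous in $K\in\kno$, and $\PP_w(K,I)=1$. Suppose that the derivative
$\partial_A\log w(x)=\frac d{dt}|_{t=0}\log w(e^{tA}x)$ exists and is continuous
for $x\ne0$. Then a change of variables gives
\begin{equation}\label{P2}
\PP_w(K,A)=\frac1q\Big(\tr A+\int_{\sn}\partial_A\log w\,d\lambda_K\Big).
\end{equation}
Define $\PP_g(K^*,A)$ in the same way, with $r$ and $\mu_K$ in place of $q$ and
$\lambda_K$. Then
\[
\PP(K,A):=\frac d{dt}\Big|_{t=0}J(e^{tA}K)=\PP_w(K,A)-\PP_g(K^*,A^t).
\]

\begin{lemma}\label{poh}
Let $K\in\kno$ satisfy $\nu_K=\mu_K$. If $u$ has law $\lambda_K$ and $v$ has law
$\mu_K$, then the pairs $(\rho_K(u)u,\nabla h_{K^*}(u))$ and
$(\nabla h_K(v),\rho_{K^*}(v)v)$ have the same law. In particular, $\PP(K,A)=0$ for
every matrix $A$.
\end{lemma}

\begin{proof}
We may take $v=\alpha_K(u)$. As $\mu_K$ is absolutely continuous, $h_K$ is almost
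surely differentiable at $v$, and then the two pairs coincide. Now apply \eqref{P1}
to $K$ and $K^*$.
\end{proof}

\section{Families of Convex Bodies with Group Symmetry}\label{sec-top}

Let $\KG$ be the space of $G$-invariant bodies in $\kno$, and let $V_0$ be the
subspace of vectors fixed by $G$. If $K\in\KG$, then $z_K\in V_0$ and $T_K$ is
equivariant. Fix $j\in\{0,\dots,n-1\}$ and consider the cone
\[
\XX=\{(z,H):z\in V_0,\ H\text{ equivariant, symmetric, }H\ge0,\ \rank H\le j\}.
\]
Let $\XX_1$ and $\XX_{\le1}$ be its subsets where $|z|+\tr H=1$ and
$|z|+\tr H\le1$, respectively.

\begin{lemma}\label{top}
If $d_\sigma\le j<d_\sigma+d_1$ for some $\sigma\subset\{2,\dots,m\}$, then $\XX_1$
is either empty or not contractible.
\end{lemma}

\begin{proof}
The space $\XX_1$ is the join of the unit sphere of $V_0$ with
$\Delta=\{H:(0,H)\in\XX_1\}$. If $j<d_1$, then $\Delta$ is empty, so $\XX_1$ is
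empty or a sphere. Let $j\ge d_1$. A join with a sphere is an iterated suspension, so
it suffices to show that $\Delta$ has non-zero reduced cohomology modulo $2$.

The set $\Delta_0=\{H\in\Delta:\rank(H+P_{V_1})\le j\}$ is star-shaped about
$P_{V_1}/d_1$, and $(\Delta,\Delta_0)$ is a compact semialgebraic pair. Hence
\begin{equation}\label{coh}
\wt H^*(\Delta;\mathbb Z_2)\cong H^*(\Delta,\Delta_0;\mathbb Z_2)
\cong H_c^*(\Delta\setminus\Delta_0;\mathbb Z_2).
\end{equation}
The set $\Delta\setminus\Delta_0$ is not empty, since it contains $P_U/d_\sigma$ for
$U=\bigoplus_{i\in\sigma}V_i$.

Every $H\in\Delta\setminus\Delta_0$ has rank greater than $j-d_1$. Every eigenspace
of an equivariant symmetric matrix has dimension at least $d_1$. So an element $H'$
of $\Delta$ near $H$ has no small non-zero eigenvalue, and $\rank H'=\rank H$. In
block form with respect to the range and kernel of $H$, this condition reads
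$H'_{22}=H'_{21}(H'_{11})^{-1}H'_{12}$. The equivariant blocks $H'_{11}$ (symmetric)
and $H'_{12}=(H'_{21})^t$ are free, apart from the normalization of the trace.
Therefore each component of $\Delta\setminus\Delta_0$ is a manifold without boundary.
Its top compactly supported cohomology modulo $2$ is $\mathbb Z_2$, so \eqref{coh}
is non-zero.
\end{proof}

Next we relate $\XX$ to $\KG$. For a symmetric matrix $H$ with eigenvalues
$t_1\ge\dots\ge t_n$, let $\pi(H)$ be the positive part of $H-t_{j+1}I$. Fix a sign
$\varsigma\in\{\pm1\}$ and define the continuous map
\begin{equation}\label{Pi}
\Pi:\KG\to\XX,\qquad\Pi(K)=\big(z_K,\ \pi(\varsigma\log T_K)\big).
\end{equation}

\begin{const}\label{family}
For $R,R'\ge1$, define $\Gamma:\XX_{\le1}\to\KG$ by
\[
\Gamma(z,H)=e^{\varsigma RH}C_z,\qquad
C_z=\conv\big(e^{-R'|z|}B^n\cup(4z+B^n)\big).
\]
If $R$ exceeds a constant depending only on $n$, then $\Pi\circ\Gamma$ maps $\XX_1$
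into $\XX\setminus\{0\}$ and is homotopic there to the inclusion.
\end{const}

\begin{proof}
Let $z\ne0$. The body $C_z$ is a union of balls centered on the segment $[0,4z]$. So
it contains the mirror image in $z^\perp$ of its part where $\langle x,z\rangle\le0$.
It is a body of revolution that is not symmetric in $z^\perp$, so its centroid is a
positive multiple of $z$. Hence the first component of $\Pi\Gamma(z,H)$ has positive
inner product with $z$, and the segment joining it to $z$ misses the origin.

Since $C_z$ contains a unit ball and lies in $5B^n$, we have
$cI\le T_{C_z}^2\le CI$. For $0\le t\le1$, let $T_t$ be the positive square root of
\[
e^{\varsigma RH}\big((1-t)T_{C_z}^2+tI\big)e^{\varsigma RH}.
\]
The logarithm is operator monotone, so $\|\varsigma\log T_t-RH\|\le C$. Thus
$\pi(\varsigma\log T_t)$ joins the second component of $\Pi\Gamma(z,H)$ to $RH$, and
its norm is at least $R\|H\|-2C$. This is positive if $\tr H\ge\frac12$ and $R$ is
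large. At every point of $\XX_1$, one of the two homotopies therefore misses zero.
Finally, deform $(z,RH)$ to $(z,H)$ by scaling.
\end{proof}

\section{Estimates for Dual Quermassintegrals and Their Variations}

Write $\wt V_q(K)=\wt V_q(K,B^n)=\frac qn\int_K|x|^{q-n}dx$ and
$l(q)=\min\{\lceil q\rceil,n\}-1$. We begin with a known estimate.

\begin{lemma}[{Chen \cite{Chen}; see also \cite[Lemma 4.1]{BKMZ}}]\label{box}
Let $q>0$, $l=l(q)$, $0<a_1\le\dots\le a_n$ and $D=\prod_i[-a_i,a_i]$. With
constants depending only on $n$ and $q$,
\[
\wt V_q(D)\asymp
\begin{cases}
a_1\cdots a_q\big(1+\log\frac{a_{q+1}}{a_q}\big)&\text{if }q\in\{1,\dots,n-1\},\\
a_1\cdots a_l\,a_{l+1}^{q-l}&\text{otherwise.}
\end{cases}
\]
\end{lemma}

For $1\le k\le n-1$, put
\[
\theta_k=\min\Big\{\frac kq,1\Big\}+\min\Big\{\frac{n-k}r,1\Big\},
\qquad\ell_k=\log\frac{a_{k+1}}{a_k}.
\]
The number $\theta_k-1$ has the same sign as $\frac kq+\frac{n-k}r-1$, so it vanishes
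only for $k=\tau$. For balanced $K$ with axes $a_i$, Lemma~\ref{box} applied to $K$
and $K^*$ yields
\begin{equation}\label{Jest}
-C\le J(K)-\sum_{k=1}^{n-1}(1-\theta_k)\ell_k
\le C+C\sum_{\theta_k>1}\log(1+\ell_k).
\end{equation}
Indeed, logarithmic factors occur only for $k=q$ and $k=n-r$, and then $\theta_k>1$.
The next lemma is a differentiated form of this estimate.

\begin{lemma}\label{gap}
Let $T$ be positive definite with eigenvalues $a_1\le\dots\le a_n$. Let $L$ be
spanned by its first $k$ eigenvectors, and put $\eps=a_k/a_{k+1}$. Fix $\Lambda$,
and let $\Lambda^{-1}TB^n\subset K\subset\Lambda TB^n$.
\begin{itemize}
\item[(1)] If $k<q$, then $\lambda_K(\{u:|P_Lu|>t\})\le C(\eps/t)^{q-k}$ for
$0<t\le1$.
\item[(2)] As $\eps\to0$, we have $\PP_w(K,P_L)\to\min\{k/q,1\}$ and
$\PP(K,P_L)\to\theta_k-1$, uniformly in $K$ and $T$.
\end{itemize}
\end{lemma}

\begin{proof}
Use the eigenvectors of $T$ as coordinates. Let $X$ be a random point of
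$D=\prod_i[-a_i,a_i]$ with density proportional to $|x|^{q-n}$. As
$\rho_K\asymp\rho_D$, the measure $\lambda_K$ is comparable to the law of $X/|X|$.
For $s\ge a_k$, let
\[
\Phi(s)=\wt V_q\Big(\prod_{i\le k}[-a_i,a_i]\times[-s,s]^{n-k}\Big).
\]
If $x\in D$ and $|P_Lx|>t|x|$, then $|x|\le\sqrt n\,a_k/t$. Hence
\begin{equation}\label{tail}
\lambda_K(\{|P_Lu|>t\})\le C\,\Phi(\sqrt n\,a_k/t)/\Phi(a_{k+1}).
\end{equation}
If $k<q$, then $\Phi(s)\asymp a_1\cdots a_ks^{q-k}$, which proves (1). If $k=q$, then
$\Phi(s)\asymp a_1\cdots a_k(1+\log(s/a_k))$, so \eqref{tail} still tends to zero for
fixed $t$. Thus $\int|P_Lu|\,d\lambda_K\to0$ whenever $k\le q$.

For $k\le q$ and $w$ of class $C^1$, formula \eqref{P2} now gives
$\PP_w(K,P_L)\to k/q$. Since $P_L$ commutes with $T$, we have
$|\langle P_Lx,y\rangle|\le\Lambda^2$ for $x\in K$ and $y\in K^*$. By \eqref{P1},
multiplying $w$ by a factor between $1-\eta$ and $1+\eta$ changes $\PP_w(K,P_L)$ by
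at most $C\eta$. The limit is therefore the same for continuous $w$.

Let $k>q$. Then $\wt V_q(D)\ge\Phi(a_k)\ge c\,a_1\cdots a_ka_k^{q-k}$. For
$s\ge2\sqrt n\,a_k$, the integral of $|x|^{q-n}$ over $D\setminus sB^n$ is at most
$Ca_1\cdots a_ks^{q-k}$. So $|X|/a_{k+1}\to0$ in probability. The ratio
$|X|/\rho_D(X/|X|)$ has the fixed density $qt^{q-1}$ on $(0,1)$, and hence also
$\rho_K/a_{k+1}\to0$ in $\lambda_K$-probability. For $x\in K$ and $y\in K^*$,
\[
|\langle P_{L^\perp}x,y\rangle|\le C\min\{1,|x|/a_{k+1}\}.
\]
By \eqref{P1}, it follows that $1-\PP_w(K,P_L)=\PP_w(K,P_{L^\perp})\to0$.

Finally, $\PP(K,P_L)=\PP_w(K,P_L)+\PP_g(K^*,P_{L^\perp})-1$, and what we have proved
applies equally to $K^*$, $T^{-1}$ and $L^\perp$.
\end{proof}

When $G$ has fixed points, we also need to control the position of the origin. For
$0<\eta<1$, put
\[
K^\eta=\conv\big(K\cup\eta(K-K)\big),\qquad
\Omega_\eta=\{v\in\sn:h_K(v)<\eta h_{K-K}(v)\}.
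\]

\begin{lemma}\label{balance}
Let $q>n-1$ and $K\in\kno$. Suppose that $w(x)\asymp|T_1x|^{q-n}$ and
$g(y)\asymp|T_2y|^{r-n}$, where $T_1,T_2$ are invertible. The following hold with
constants independent of $T_1$ and $T_2$.
\begin{itemize}
\item[(1)] $\nu_K(\Omega_\eta)\le C\eta^c$ and
$\int_{K^\eta\setminus K}w\le C\eta^c\int_Kw$.
\item[(2)] If $r>n-1$ and the total variation $\|\nu_K-\mu_K\|$ is at most
$\frac14$, then $K-K\subset CK$.
\end{itemize}
\end{lemma}

\begin{proof}
The statement is invariant under linear changes of coordinates and under
multiplication of the weights by constants. So we may assume that
$B^n\subset K-K\subset\sqrt nB^n$ and $\|T_1\|=\|T_2\|=1$. There are unit vectors
$\xi_i$ with $|\langle x,\xi_i\rangle|\le|T_ix|\le|x|$.

(1) Since $q>n-1$, the weight $w$ is bounded in $L^s(\sqrt nB^n)$ for some $s>1$.
Since $V(K)\ge c$, we have $\int_Kw\ge c$. The set of $x\in K$ with
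$\alpha_K(x/|x|)\in\Omega_\eta$ has volume
$\frac1n\int_{\Omega_\eta}h_K\,dS_K\le C\eta$, where $S_K$ is the surface area
measure. Also $V(K^\eta\setminus K)\le C\eta$. H\"older's inequality gives both
estimates.

(2) By (1), we can fix $\eta$ with $\mu_K(\Omega_\eta)\le\frac12$. Outside
$\Omega_\eta$ we have $\rho_{K^*}\le1/\eta$. As $r>n-1$, this gives
$\int_{K^*}g\le2\int_{\eta^{-1}B^n}g\le C$. On the other hand,
$K^*\supset n^{-1/2}B^n$. If $K^*$ has a point of large norm $R$, then it contains at
least $cR$ disjoint balls of a fixed radius, the $i$th of which lies in $CiB^n$. The
integral of $g$ over the $i$th ball is at least $c\min\{1,i^{r-n}\}\ge c/i$.
Therefore $R\le C$, that is, $K\supset cB^n$.
\end{proof}

If $V_0=\{0\}$, every $K\in\KG$ has $z_K=0$. So in both cases of \eqref{hyp},
\begin{equation}\label{bal}
\text{the bodies $K\in\KG$ with $\|\nu_K-\mu_K\|\le\tfrac14$ form a balanced family.}
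\end{equation}

\section{Existence of Solutions}

Call a pair $(\psi,A)$ \emph{admissible} if $\psi$ is a continuous $G$-invariant
function on $\sn$ with $|\psi|\le1$, and $A$ is an equivariant matrix with
$\|A\|\le1$. For $K\in\KG$, put
\[
\delta(K;\psi,A)=\int_{\sn}\psi\,d(\nu_K-\mu_K)+\PP(K,A),
\]
and let $\delta(K)$ be the supremum over all admissible pairs. The measure
$\nu_K-\mu_K$ is $G$-invariant, so averaging test functions over $G$ shows that
$\delta(K)\ge\|\nu_K-\mu_K\|$.

For $0\le t\le\frac12$, let $W_t=[(1+t\psi)h_K]$. Then $e^{tA}W_t\in\KG$. We claim
that, as $t\to0^+$,
\begin{equation}\label{step}
J(e^{tA}W_t)\ge J(K)+t\,\delta(K;\psi,A)-o(t),
\end{equation}
uniformly for $(K,\psi,A)$ in a compact set. Indeed,
$W_{t+s}\supset[h_{W_t}+s\psi h_K]$. By \eqref{var}, the lower right derivative of
the continuous function $t\mapsto\frac1q\log\int_{W_t}w$ is thus at least
$\int\psi h_Kh_{W_t}^{-1}\,d\nu_{W_t}$. Since $h_{W_t}\le(1+t\psi)h_K$, we have
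\[
\int_{W_t^*}g\ge\Big(\int_{K^*}g\Big)\int_{\sn}(1+t\psi)^{-r}d\mu_K .
\]
Also $J(e^{tA}W_t)-J(W_t)=\int_0^t\PP(e^{sA}W_t,A)\,ds$. Now \eqref{step} follows
from the continuity of Wulff shapes, of $\nu_K$ and of $\PP$.

\begin{prop}\label{almost}
Suppose that $\tau\notin Z_G$, and that $V_0=\{0\}$ or $q>n-1$. Then
$\inf_{\KG}\delta=0$.
\end{prop}

\begin{proof}
Let $j$ be the number of indices $k$ with $\theta_k<1$. If $q\le r$, these indices
are $1,\dots,j$, and we put $\varsigma=-1$ and $\tau'=\tau$. If $q>r$, they are
$n-j,\dots,n-1$, and we put $\varsigma=1$ and $\tau'=n-\tau$. We use the notation of
Section~\ref{sec-top} with this $j$ and $\varsigma$.

Lemma~\ref{top} applies. If $j=0$ or $j=n-1$, take $\sigma=\emptyset$ or
$\sigma=\{2,\dots,m\}$. Otherwise $j<\tau'\le j+1$. Since
$\tau'\in(0,n)\setminus Z_G$, there is a $\sigma$ with
$d_\sigma<\tau'<d_\sigma+d_1$, and then $d_\sigma\le j<d_\sigma+d_1$.

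If $\Pi(K)=0$, then $z_K=0$, and $\ell_k=0$ whenever $\theta_k<1$. By \eqref{Jest},
there is a constant $C_0$ such that
\begin{equation}\label{C0}
J(K)>C_0\quad\Longrightarrow\quad\Pi(K)\ne0 .
\end{equation}

We choose $R$ and $R'$ in Construction~\ref{family} so that $J\circ\Gamma>C_0$ on
$\XX_1$. Let $T=e^{\varsigma RH}$. If $q>n-1$, the integrals of $|Tx|^{q-n}$ over
$C_z$ and over $B^n$ are both comparable to $\|T\|^{q-n}$. If $V_0=\{0\}$, then
$C_z=B^n$. In both cases $C_z^*\supset\frac15B^n$, so $J(TC_z)\ge J(TB^n)-C$. The
ellipsoid $TB^n$ has $\ell_k=0$ unless $\theta_k<1$, and $\sum\ell_k=R\|H\|$. Thus
\eqref{Jest} gives $J(\Gamma(z,H))\ge cR\|H\|-C$, with constants independent of $R$
and $R'$. A large $R$ therefore takes care of the points with $\tr H\ge\frac12$. At
the other points of $\XX_1$ we have $|z|\ge\frac12$, and $h_{C_z}\le e^{-R'/2}$ on
the cap $\{v\in\sn:\langle v,z\rangle\le-\frac14\}$. With $R$ fixed, $J\circ\Gamma$
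tends to infinity uniformly on these points as $R'\to\infty$.

Suppose now that $\delta>2\delta_0>0$ on $\KG$. The admissible pairs form a convex
set, and $\delta(K;\psi,A)$ is continuous in $K$ and linear in $(\psi,A)$. A
partition of unity gives admissible pairs $(\psi_K,A_K)$, depending continuously on
$K$, with $\delta(K;\psi_K,A_K)>2\delta_0$. Put
\[
\Psi_t(K)=e^{tA_K}[(1+t\psi_K)h_K].
\]
Choose $t_*>0$ with $\min J\circ\Gamma+\delta_0t_*>C_0$. If
$aB^n\subset K\subset bB^n$ and $t\le\frac12$, then
$e^{-3t}aB^n\subset\Psi_t(K)\subset e^{2t}bB^n$. So all bodies obtained from the
image of $\Gamma$ by finitely many steps of total length at most $t_*$ lie in one
compact subset of $\KG$. By \eqref{step}, there is an integer $N\ge2t_*$ such that,
on this subset,
\[
J(\Psi_t(K))\ge J(K)+\delta_0t\qquad\text{for }0\le t\le t_*/N .
\]
Applying $N$ steps of length $t_*/N$, we obtain a homotopy from $\Gamma$ to a map
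$\Gamma'$ with $J\circ\Gamma'>C_0$ on all of $\XX_{\le1}$. During the homotopy, $J$
stays above $C_0$ on $\XX_1$.

By \eqref{C0}, $\Pi\circ\Gamma'$ maps the contractible set $\XX_{\le1}$ into
$\XX\setminus\{0\}$. In particular $\XX_1$ is not empty. By
Construction~\ref{family}, the restriction of this map to $\XX_1$ is homotopic in
$\XX\setminus\{0\}$ to the inclusion. Since $\XX\setminus\{0\}$ retracts onto
$\XX_1$, the space $\XX_1$ is contractible. This contradicts Lemma~\ref{top}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
By Proposition~\ref{almost}, there are $K_i\in\KG$ with $\delta(K_i)\to0$. By
\eqref{bal}, we may assume that they are balanced. We show that the ratios of their
axes are bounded. Otherwise $a_k/a_{k+1}\to0$ along a subsequence, for some $k$. The
span $L_i$ of the first $k$ eigenvectors of $T_{K_i}$ is then $G$-invariant. So
$k\in D_G$ and $|\PP(K_i,P_{L_i})|\le\delta(K_i)\to0$. Lemma~\ref{gap}(2) gives
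$\theta_k=1$, that is, $\tau=k\in D_G$, contrary to the assumption.

After dilating and passing to a subsequence, $K_i$ converges to a $G$-invariant
convex body $K$. Since $\|\nu_{K_i}-\mu_{K_i}\|\to0$ and $h_{K_i}^r\,d\mu_{K_i}$ is a
multiple of $f\,dv$, weak continuity gives $h_K^r\,d\nu_K=c_0f\,dv$ for some
$c_0\ge0$. As $\nu_K$ vanishes on $\{h_K=0\}$, we have $c_0>0$. So a dilate of $K$
satisfies \eqref{meq}. The origin is an interior point because $K-K\subset CK$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{weak}]
Let $G$ be trivial. The assumption on $p$ says that $\theta_k\ne1$ for all $k$, so
$\tau\notin Z_G$. Take $K_i$ with $\delta(K_i)\to0$. As in the previous proof, it
suffices to exclude $a_k/a_{k+1}\to0$. Suppose that this happens, and define $L_i$ as
before.

We have $h_{K^\eta}=\max\{h_K,\eta h_{K-K}\}$, which equals $h_K$ outside
$\Omega_\eta$. Lemma~\ref{balance}(1) and $\|\nu_{K_i}-\mu_{K_i}\|\to0$ therefore
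give
\[
\limsup_{i\to\infty}\big(\|\lambda_{K_i}-\lambda_{K_i^\eta}\|
+\|\mu_{K_i}-\mu_{K_i^\eta}\|\big)\le C\eta^c .
\]
Since the data are $C^1$, the integrands in \eqref{P2} are bounded. Hence
$\limsup|\PP(K_i^\eta,P_{L_i})|\le C\eta^c$. For fixed $\eta$, Lemma~\ref{gap}
applies to $K_i^\eta$ with $T=T_{K_i}$, by \eqref{kls}. Thus
$|\theta_k-1|\le C\eta^c$ for every $\eta$, a contradiction.
\end{proof}

\section{Non-existence of Solutions}

Here we prove Theorem~\ref{main}(2) and Theorem~\ref{crit}(3). Let $\tau\in Z_G$.
Then $0<\tau<n$, so $n$ lies strictly between $q$ and $r$, and \eqref{tau} gives
\begin{equation}\label{coef}
1-\frac nq=(n-\tau)\Big(\frac1r-\frac1q\Big),\qquad
1-\frac nr=-\tau\Big(\frac1r-\frac1q\Big).
\end{equation}
Write $x=x'+x''$ with $x'\in V_1$ and $x''\in V_1^\perp$. For $M\ge1$,
$0<\gamma\le2$ and $\chi\in\{0,1\}$, define
\begin{equation}\label{data}
\begin{gathered}
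Sx=Mx'+x'',\qquad F(x)=\big(|x|^\gamma+\chi|x'|^\gamma\big)^{1/\gamma},\\
f(v)=F(Sv)^{r-n}.
\end{gathered}
\end{equation}
These data are $G$-invariant. If $\chi=0$, then $Q=B^n$ and $f$ is real analytic.

Suppose that $K\in\KG$ is a solution. All constants below are independent of $M$ and
$K$. By Lemma~\ref{balance}, this includes the constant in \eqref{bal}. Let $X\in K$
and $Y\in K^*$ be independent, with densities proportional to $w$ and $g$, and put
\[
u=X/|X|,\qquad v=SY/|SY|.
\]
The triples $(K,X,q)$ and $(SK^*,SY,r)$ play symmetric roles, by Lemma~\ref{poh} and
the identity $S(SK^*)^*=K$.

\begin{lemma}\label{uncert}
Assume one of the following.
\begin{itemize}
\item[(a)] $\gamma<q-l(q)$ and $\gamma<r-l(r)$.
\item[(b)] $\gamma=2$, $\chi=0$, $\tau=k$ is an integer, $q-k>2$ and $r-n+k>2$.
\end{itemize}
Then
\[
\E|X|^{-\gamma}\;\E|SY|^{-\gamma}\le CM^{-\gamma}\,\E|u'|^\gamma\;\E|v'|^\gamma .
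\]
\end{lemma}

\begin{proof}
Let $a_i$ be the axes of $K$, and use the eigenvectors of $T_K$ as coordinates. We
first show that
\begin{equation}\label{topscale}
a_{l(q)+1}\ge c\,a_n .
\end{equation}
This is trivial if $q>n-1$. Let $q\le n-1$, so that $r>n$. Put $\hat K=T_K^{-1}K$
and $\hat h=h_{\hat K}$. Then $cB^n\subset\hat K\subset CB^n$, and integration by
parts gives
\[
\int_{\hat K^*}y_n\,\partial_n\hat h\,dy=\int_{\hat K^*}(1-\hat h)\,dy\ge c .
\]
As $\nabla\hat h$ is bounded, $|\partial_n\hat h|\ge c$ on a subset of $\hat K^*$ of
volume at least $c$. The density of $T_KY$ on $\hat K^*$ is comparable to
$|T'y|^{r-n}$ for a matrix $T'$ of norm one. So it is at least
$c|\langle y,\xi\rangle|^{r-n}$ for some unit vector $\xi$. Therefore
\[
|\nabla h_K(Y)|\ge a_n|\partial_n\hat h(T_KY)|\ge c\,a_n
\]
with probability at least $c$. By Lemma~\ref{poh}, $\lambda_K(\{\rho_K\ge ca_n\})\ge c$.
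Since $\rho_K^q\le Ca_n^{q-n}\rho_K^n$ on this set, we obtain
$\wt V_q(K)\le CV(K)a_n^{q-n}$. Now apply Lemma~\ref{box}, with $l=l(q)$. If $q$ is
not an integer, we get $(a_n/a_{l+1})^{l+1-q}\le C$. If $q$ is an integer, we get
$1+\log(a_{q+1}/a_q)\le Ca_{q+1}/a_n$. Both imply \eqref{topscale}.

In case (b) we can say more. Let $A_u=\E\,u\otimes u$ and $A_v=\E\,v\otimes v$.
Lemma~\ref{poh}, \eqref{P2} and \eqref{coef} give
\[
(n-k)A_u+kS^{-1}A_vS=I .
\]
As both matrices have non-negative eigenvalues, $A_u\le I/(n-k)$ and $A_v\le I/k$.
Let $k<i\le l(q)$, and let $L$ be spanned by the first $i$ coordinate vectors. Then
$\E|P_Lu|^2\ge1-\frac{n-i}{n-k}\ge\frac1n$. Since $i<q$, Lemma~\ref{gap}(1) shows
that $a_i\ge ca_{i+1}$. Together with \eqref{topscale}, this gives $a_{k+1}\ge ca_n$.

In both cases, then, $a_{l+1}\ge ca_n$ for some integer $l<q-\gamma$. By
Lemma~\ref{box},
\[
\int_K|x|^{q-\gamma-n}dx\le CV(K)a_n^{q-\gamma-n}.
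\]
Fix a unit vector $e\in V_1$. Since $K$ is balanced, the inequalities
$|\langle x,e\rangle|\ge ch_K(e)$ and $ca_n\le|x|\le Ca_n$ hold on at least half of
the volume of $K$. Hence
\[
\int_K|x'|^\gamma|x|^{q-\gamma-n}dx\ge c\,h_K(e)^\gamma V(K)a_n^{q-\gamma-n}.
\]
These two estimates give $h_K(e)^\gamma\,\E|X|^{-\gamma}\le C\,\E|u'|^\gamma$. By
symmetry, with $n-k$ in place of $k$ in case (b), also
$h_{SK^*}(e)^\gamma\,\E|SY|^{-\gamma}\le C\,\E|v'|^\gamma$. It remains to note that
\[
h_K(e)\,h_{SK^*}(e)=Mh_K(e)/\rho_K(e)\ge M.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2) and Theorem~\ref{crit}(3)]
Assume (a) or (b). Formula \eqref{P2} applies to both weights when $A$ is a symmetric
matrix vanishing on $V_1$, and when $A=P_{V_1}$. These matrices commute with $S$. At
a unit vector $x$, the derivative $\partial_A\log F(x)$ equals
\[
\frac{\langle Ax'',x''\rangle}{1+\chi|x'|^\gamma}\qquad\text{and}\qquad
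\frac{|x'|^2+\chi|x'|^\gamma}{1+\chi|x'|^\gamma},
\]
respectively. Define an equivariant symmetric operator $H$ on $V_1^\perp$ and a
number $t$ by
\[
H=(n-\tau)\,\E\frac{u''\otimes u''}{1+\chi|u'|^\gamma},\qquad
t=(n-\tau)\,\E\frac{|u'|^2+\chi|u'|^\gamma}{1+\chi|u'|^\gamma}.
\]
Then $\tr H+t=n-\tau$. By Lemma~\ref{poh} and \eqref{coef},
\[
I-H=\tau\,\E\frac{v''\otimes v''}{1+\chi|v'|^\gamma},\qquad
d_1-t=\tau\,\E\frac{|v'|^2+\chi|v'|^\gamma}{1+\chi|v'|^\gamma}.
\]
In particular, $0\le H\le I$ and $0<t<d_1$.

We show that $H$ is close to a projection. By independence,
\[
\tr H(I-H)\le n^2\,\E\langle u'',v''\rangle^2\le n^2\,\E|\langle u'',v''\rangle|^\gamma .
\]
Moreover,
\[
\langle u'',v''\rangle=\frac{\langle X,Y\rangle}{|X|\,|SY|}
-\frac{\langle u',v'\rangle}M ,
\]
and $|\langle X,Y\rangle|\le C$ because $K$ is balanced. Let $U\subset V_1^\perp$ be
the sum of the eigenspaces of $H$ with eigenvalues greater than $\frac12$.
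Lemma~\ref{uncert} yields
\begin{equation}\label{key}
|n-\tau-t-\dim U|\le2\tr H(I-H)\le CM^{-\gamma}\,\E|u'|^\gamma\;\E|v'|^\gamma .
\end{equation}
As $U$ is an invariant subspace of $V_2\oplus\dots\oplus V_m$, its dimension is
$d_\sigma$ for some $\sigma\subset\{2,\dots,m\}$.

If $\chi=1$ or $\gamma=2$, the right side of \eqref{key} is at most
$CM^{-\gamma}t(d_1-t)$. For large $M$ this is less than $\min\{t,d_1-t\}$. Then
\[
d_\sigma<n-\tau<d_\sigma+d_1,
\]
which is impossible because $n-\tau\in Z_G$. So there is no $G$-invariant solution.
With (a) and $\chi=1$, this proves the first assertion of Theorem~\ref{main}(2). With
(b), it proves Theorem~\ref{crit}(3), since $\tau=k$ implies
\begin{equation}\label{prod}
(q-k)(r-n+k)=k(n-k).
\end{equation}
Finally, with (a) and $\chi=0$, \eqref{key} shows that $n-\tau$ lies within
$CM^{-\gamma}$ of $(d_\sigma,d_\sigma+d_1)$. For large $M$ this is impossible if
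$\tau$ is an interior point of $Z_G$.
\end{proof}

\section{Existence of Solutions at Critical Exponents}

It remains to prove parts (1) and (2) of Theorem~\ref{crit}. Now $w=|x|^{q-n}$. Put
$s=q-k$ and $s'=r-n+k$, both of which are positive, and let
\[
\omega_s(\eps)=\eps^2\int_\eps^1t^{s-3}\,dt .
\]
As $\eps\to0$, this is of order $\eps^s$, $\eps^2\log\frac1\eps$ or $\eps^2$,
according as $s<2$, $s=2$ or $s>2$. By \eqref{prod}, the hypotheses of either part
imply $s\le2$ and $s<s'$. Hence
\begin{equation}\label{dominate}
\omega_{s'}(\eps)=o(\omega_s(\eps)).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{crit}(1) and (2) for $q<n$]
Here $r>n$ and $k+\frac12\notin Z_G$, with $k=1$ in part (2). Let $r_i$ decrease to
$r$. The corresponding values of $\tau$ decrease to $k$, so they lie outside
$Z_G\cup D_G$ for large $i$. Theorem~\ref{main}(1) provides solutions $K_i$ for the
exponents $(-r_i,q)$. The constants for $K^*$ in the proofs of Lemmas~\ref{gap} and
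\ref{balance} are locally uniform in $r>n$. So the $K_i$ are balanced, and
Lemmas~\ref{poh} and \ref{gap}(2) show that all ratios of consecutive axes are
bounded, except possibly $a_{k+1}/a_k$. If this ratio is bounded as well, then
suitable dilates subconverge to a solution.

Suppose instead that $\eps=a_k/a_{k+1}\to0$. We drop the index $i$ from $K$ and $g$,
and we define $L$ as in Lemma~\ref{gap}. Put
\[
\alpha=\int|P_Lu|^2d\lambda_K,\qquad\beta=\int|P_{L^\perp}v|^2d\mu_K .
\]
Up to dilation, $K$ is comparable to $\eps(B^n\cap L)\times(B^n\cap L^\perp)$.
Integrating over the part where $|P_{L^\perp}x|\ge\eps$ gives
$\alpha\ge c\,\omega_s(\eps)$. Lemma~\ref{gap}(1) for $K^*$ gives
$\beta\le C\omega_{s'}(\eps)$. Since $\frac kq+\frac{n-k}{r_i}<1$, the identity
$\PP(K,P_L)=0$ and \eqref{P2} imply
\begin{equation}\label{oneside}
\frac{n-q}q\,\alpha\le\frac1{r_i}
\int\langle P_{L^\perp}v,\nabla\log g(v)\rangle\,d\mu_K(v).
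\end{equation}

In part (1) we have $s<1<s'$. By Lemma~\ref{gap}(1), the right side of
\eqref{oneside} is $O(\eps)$, while the left side is at least $c\eps^s$. This is a
contradiction.

In part (2), $L=\R e$ is an invariant line, with $|e|=1$. Let
$\xi_\pm=P_{L^\perp}\nabla\log g(\pm e)$. The vector $\xi_++\xi_-$ is fixed by $G$,
so $\xi_+=-\xi_-=:\xi$. As $f\in C^2$,
\begin{equation}\label{taylor}
P_{L^\perp}\nabla\log g(v)=\langle v,e\rangle\xi+O(|P_{L^\perp}v|).
\end{equation}
Apply Lemma~\ref{poh} and \eqref{P2} to $Ax=\langle x,\xi\rangle e$. With
\eqref{taylor}, we get
\[
(1-\beta)|\xi|^2\le C|\xi|\big(\sqrt\alpha+\sqrt\beta\big).
\]
By this bound and \eqref{taylor}, inequality \eqref{oneside} gives
$\alpha\le C(\sqrt{\alpha\beta}+\beta)$. Hence $\alpha\le C\beta$, contrary to
\eqref{dominate}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{crit}(2) for $q>n$]
Here $k=n-1$ and $r<n$. We maximize $J$ and compare with its value at infinity, as
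in Aubin's treatment \cite{Au} of the Yamabe problem. We have $\theta_k=1$, and
$\theta_l>1$ for $l<k$. By \eqref{Jest}, $J$ is bounded above on $\KG$, and
$\ell_1,\dots,\ell_{k-1}$ are bounded along a maximizing sequence $K_i$. If $\ell_k$
is bounded too, then a maximizer exists. By \eqref{step} it satisfies $\nu_K=\mu_K$,
and we are done.

Otherwise, after dilating and passing to a subsequence,
\[
K_i=(\eps_iP_{L_i}+P_{L_i^\perp})\hat K_i,\qquad
\eps_i\to0,\quad\hat K_i\to\hat K\in\KG,\quad L_i\to L,
\]
where $L_i$ and $L$ are invariant hyperplanes. Write $x_L=P_Lx$ and
$x_\perp=P_{L^\perp}x$, and let $K^\pm_\eps=(\eps P_L\pm P_{L^\perp})\hat K\in\KG$.
Since $\tau=k$, the powers of $\eps$ cancel in a change of variables, and
\[
J(K_\eps^\pm)=\frac1q\log\int_{\hat K}|\eps x_L+x_\perp|^{q-n}dx
+\frac1r\log\int_{\hat K^*}g(y_L\pm\eps y_\perp)\,dy .
\]
The same formula holds for $K_i$. The bound $g(y)\le C|y_L|^{r-n}$ is locally
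integrable because $s'>0$. So dominated convergence, after rotating $L_i$ onto $L$,
gives
\[
\sup_{\KG}J=\frac1q\log\int_{\hat K}|x_\perp|^{q-n}dx
+\frac1r\log\int_{\hat K^*}g(y_L)\,dy .
\]

The difference $|\eps x_L+x_\perp|^{q-n}-|x_\perp|^{q-n}$ is non-negative. It is at
least $c\eps^2|x_\perp|^{s-3}$ where $|x_L|\asymp1$ and $|x_\perp|\ge\eps$. So its
integral over $\hat K$ is at least $c\,\omega_s(\eps)$. On $\hat K^*$ we have
\[
|g(y_L+\eps y_\perp)+g(y_L-\eps y_\perp)-2g(y_L)|
\le C|y_L|^{r-n}\min\{1,\eps^2|y_L|^{-2}\},
\]
and the integral of the right side is at most $C\omega_{s'}(\eps)$. Thus, for one of
the two signs,
\[
J(K^\pm_\eps)\ge\sup_{\KG}J+c\,\omega_s(\eps)-C\omega_{s'}(\eps).
\]
By \eqref{dominate}, this is impossible for small $\eps$.
\end{proof}

\end{document}
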